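\documentclass[oneside, abstract=true, DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathrm B}
\newcommand{\Cyc}{\mathrm Z}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\un}{\mathrm u}
\newcommand{\Vss}{V^{\mathrm{ss}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\Diff}{\widetilde{\mathrm{Diff}}}
\newcommand{\real}[1]{\langle #1\rangle}
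\newcommand{\rel}{\,\|\,}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}

\title{A short construction of equivariant models for relative~self-equivalences and block~diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berglund and Stoll described the classifying space of block diffeomorphisms of a simply connected manifold, rationally, as the homotopy orbits of an arithmetic group acting on a nilpotent dg Lie algebra. They deduced this from a theorem on relative self-equivalences of bundles. We give a short proof of both results. The rational self-equivalences are modeled by a simplicial group that is strictly a semidirect product, and an elementary Postnikov induction compares them with the integral ones. We use no earlier model for spaces of self-equivalences, and no arithmeticity or nilpotence theorem about them. The argument also removes a hypothesis on the Pontryagin classes of the boundary, and it corrects the degree-zero part of the formula for general bundles.
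\end{abstract}

\tableofcontents

\section{Introduction}

Surgery theory relates the block diffeomorphism group $\Diff_\partial(M)$ of a high-dimensional manifold to the self-equivalences of its stable tangent bundle. Rational homotopy theory does not apply directly to the resulting classifying space, which is rarely nilpotent. Berglund--Stoll \cite{BS}, building on Berglund--Zeman \cite{BZ}, showed that an action of an arithmetic group accounts for the whole failure of nilpotence. The purpose of this paper is to give a short proof of their theorem.

\begin{introtheorem}[see Theorem~\ref{thm:block}]\label{thm:A}
Let $M$ be a compact smooth manifold of dimension $d\ge 6$ such that $M$ and $\partial M$ are non-empty and simply connected. There are a reductive group $R$, an arithmetic subgroup $\Gamma\subseteq R(\QQ)$, a nilpotent dg Lie algebra $\g$ with an algebraic $R$-action, and a rational equivalence
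\[ \B\Diff_\partial(M)\longrightarrow \real\g_{h\Gamma}. \]
It lifts to an equivariant rational equivalence from a normal covering of $\B\Diff_\partial(M)$ with deck group $\Gamma$ to the realization $\real\g$.
\end{introtheorem}

This is \cite[Theorem~A]{BS}, with the same $R$, $\Gamma$, and $\g$, but without the assumption that the rational Pontryagin classes of $\partial M\setminus *$ vanish. As there, it follows from a statement about bundles. For spaces $B\subseteq A\subseteq X$ and a bundle classified by $\xi\colon X\to K$, let $\B\aut_A^B(\xi)$ be the classifying space of those self-equivalences of the bundle that fix $A$ in the base and fix the bundle over $B$.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{thm:B}
Let $B\subseteq A\subseteq X$ be simply connected finite CW-complexes. Let $\xi\colon X\to K$ be a map to a simply connected space whose rational cohomology is free graded commutative and of finite type. Then the conclusion of Theorem~\ref{thm:A} holds for $\B\aut_A^B(\xi)$ and for each of its connected finite coverings. If $L_B\to L_A\to L_X\xrightarrow{\rho}\Pi$ is a dg Lie model with $L_A\to L_X$ minimal, then
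\[ \g=\tau_{\ge0}\Bigl(\Hom\bigl(L_X^\ab/L_B^\ab,\ \pi_{*+2}(K)\otimes\QQ\bigr)\rtimes_\rho\Der_\un(L_X\rel L_A)\Bigr). \]
\end{introtheorem}

Here $R$ is the group through which the rational self-equivalences of $\xi$ act on the composition factors of $H_*(X,A;\QQ)$, and $\Gamma$ is the image of the fundamental group. The dg Lie algebra $\Der_\un(L_X\rel L_A)$ consists of derivations vanishing on $L_A$: all those of positive degree, and the cycles of degree $0$ that act trivially on these composition factors.

\begin{remark*}
Theorem~\ref{thm:B} is \cite[Theorems~C and 4.2.22]{BS} with two changes. First, $\xi$ need not be rationally trivial over $B$. Second, we truncate the whole semidirect product, whereas \cite{BS} truncates the factors separately. The two dg Lie algebras agree in the setting of Theorem~\ref{thm:A}, and also if $A=B$ or $K=*$. In general they differ in degree $0$, and Example~\ref{ex} shows that the change is necessary. All our references are to the first arXiv version of \cite{BS}.
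\end{remark*}

The proof has three steps.
\begin{enumerate}
\item The map $\rho$ defines a central extension $\hat L$ of $L_X$. Its relative automorphisms, with polynomial forms as coefficients, form a simplicial group $\cG$. By minimality, the linear part of such an automorphism is a closed $0$-form and hence constant. A Levi section and the logarithm then give an \emph{isomorphism} $\cG\cong\exp_\bullet(\g)\rtimes R(\QQ)$.
\item The group $\cG$ is both the stabilizer of $\rho$ in a mapping space and the stabilizer of $0$ in $\real\g$. Hence $\B\aut_{A_\QQ}^{B_\QQ}(\xi_\QQ)\simeq\B\cG\simeq\real\g_{hR(\QQ)}$.
\item A finitely generated group of rational self-equivalences that preserves lattices in the rational homotopy groups has a finite-index subgroup of integral self-equivalences. This one fact shows that $\Gamma$ is arithmetic and that replacing $R(\QQ)$ by $\Gamma$ gives a model for $\B\aut_A^B(\xi)$.
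\end{enumerate}

Beyond textbook homotopy theory, Theorem~\ref{thm:B} rests on the Quillen--Sullivan equivalence, Levi decompositions, and finite generation of arithmetic groups. Theorem~\ref{thm:A} needs in addition the same input from surgery as \cite{BS}. We do not revisit the results of \cite{BS} on cohomology rings, spherical boundaries, or gluing.

\subsubsection*{Related work}

The idea of letting a reductive group act on a nilpotent dg Lie algebra of derivations is Sullivan's \cite[p.~314]{Sul}. Berglund--Zeman \cite{BZ} carried it out for $\B\aut(X)$. We take from them the use of a Levi section and the description of $R$ by composition factors. The twisted semidirect product goes back to Berglund \cite{Ber20}, and minimal relative Lie models to Espic--Saleh \cite{ES}.

The proof in \cite{BS} starts from the models for coverings in \cite{BSa,LS,Ber20}, enlarges them in degree $0$, and compares conjugation with deck transformations. It uses the algebraicity and arithmeticity theorems of Espic--Saleh \cite{ES} and Kupers \cite{Kup}, which extend those of Sullivan \cite{Sul} and Wilkerson \cite{Wil}. It also proves that the relevant covering is virtually nilpotent, using Dror--Zabrodsky \cite{DZ} and the Federer spectral sequence. The three steps above replace all of this.

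Our techniques have their own antecedents. Automorphisms over polynomial forms appear in Hinich's deformation theory \cite{Hin04}, and Levi decompositions of simplicial groups in work of Pridham \cite{Pri}. The description of $\real\g$ as a homogeneous space is Berglund's \cite{Ber23}. The third step is a reduced form of the Postnikov inductions of \cite[\S10]{Sul} and \cite{DDK}, and compares long exact sequences much as \cite[\S3]{Kup} does.

\section{Preliminaries}

This section states the classical results we rely on and proves three short lemmas.

\subsection{Conventions and rational equivalences}

Vector spaces, Lie algebras, and algebraic groups are over $\QQ$. Differentials have degree $-1$. We write $\Cyc_k$ for the $k$-cycles, $\tau_{\ge0}$ for the subcomplex spanned by the $0$-cycles and the elements of positive degree, and $L^\ab=L/[L,L]$. We work in the $\infty$-category of spaces, so fibers are homotopy fibers. Simply connected spaces are non-empty.

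\begin{definition}
A group homomorphism is a \emph{$\QQ$-isomorphism} if its kernel is torsion and every element of its target has a positive power in the image. A map of connected spaces is a \emph{rational equivalence} if it induces $\QQ$-isomorphisms on all homotopy groups and an isomorphism on rational homology. It is an \emph{isogeny} if on each homotopy group it has finite kernel and image of finite index.
\end{definition}

The next lemma is a variant of \cite[Lemma~2.3]{BZ} with no nilpotence assumption on the source.

\begin{lemma}\label{lem:homology}
Let $f\colon Y\to Y'$ be a map of connected spaces with $Y'$ nilpotent. If $f$ induces $\QQ$-isomorphisms on all homotopy groups and $\ker\pi_1(f)$ is locally finite, then $f$ is a rational equivalence.
\end{lemma}

\begin{proof}
The map of universal coverings is a rational homology isomorphism. The map $\pi_1(f)$ is a surjection with rationally acyclic kernel followed by a $\QQ$-isomorphism of nilpotent groups, so it is a rational homology isomorphism too \cite[Ch.~I]{HMR}. By the five lemma, it induces an isomorphism on homology with coefficients in any nilpotent $\QQ[\pi_1Y']$-module. The modules $H_k(\widetilde Y';\QQ)$ are nilpotent \cite[Ch.~II, \S2]{HMR}. Now compare the spectral sequences of the universal coverings.
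\end{proof}

\subsection{Classifying spaces}

\begin{definition}
For maps $B\to A\to X\xrightarrow{\xi}K$ in an $\infty$-category, $\B\aut_A^B(\xi)$ is the component of $\xi$ in the homotopy orbit space $\map_B(X,K)_{h\aut_A(X)}$. Here $\map_B$ denotes maps under $B$, and $\aut_A$ denotes self-equivalences under $A$.
\end{definition}

For spaces this agrees with \cite[Definition~2.6.2]{BS}; see \cite[\S2]{Ber20} for its meaning in terms of bundles. A functor induces a map of these spaces, and a fully faithful functor induces an equivalence.

\begin{lemma}\label{lem:orbit}
Let a simplicial group $C\rtimes D$ act on a simplicial set $O$, transitively in each degree, and let $S$ be the stabilizer of a vertex. If $C$ is contractible, then $O_{hD}\simeq\B S$ over $\B D$.
\end{lemma}

\begin{proof}
The inclusion $D\to C\rtimes D$ is an equivalence and $O$ is the coset space of $S$. So both maps in $O_{hD}\to O_{h(C\rtimes D)}\leftarrow\B S$ are equivalences.
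\end{proof}

\subsection{Lie models}

Let $\Omega_n$ be the algebra of polynomial forms on the $n$-simplex, with the $k$-forms $\Omega_n^k$ in degree $-k$. The unit $\QQ\to\Omega_n$ is a quasi-isomorphism, and each simplicial vector space $\Omega_\bullet^k$ is contractible \cite[\S1]{BG}. For dg Lie algebras $L$ and $L'$, the $n$-simplices of $\map(L,L')$ are the $\Omega_n$-linear dg Lie algebra maps $L\otimes\Omega_n\to L'\otimes\Omega_n$. The $n$-simplices of the \emph{realization} $\real L$ are the elements $\tau\in(L\otimes\Omega_n)_{-1}$ with $d\tau+\frac12[\tau,\tau]=0$. A map $L''\to L$ is \emph{quasi-free} if $L$, as a graded Lie algebra, is obtained from $L''$ by freely adjoining generators. We call $L$ quasi-free if $0\to L$ is.

\begin{theorem}[Quillen, Sullivan, Bousfield--Gugenheim]\label{thm:quillen}
Let $L''\to L$ be a quasi-free map of quasi-free dg Lie algebras and let $L'$ be a dg Lie algebra, all positively graded and of finite type.
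\begin{enumerate}
\item The space $\real{L'}$ is simply connected and rational. There are natural isomorphisms $\pi_{*+1}\real{L'}\cong H_*(L')$ and $H_{*+1}(\real L,\real{L''};\QQ)\cong H_*(L^\ab/(L'')^\ab)$.
\item The restriction $\map(L,L')\to\map(L'',L')$ is a Kan fibration.
\item Realization is a simplicial functor, and $\map(L,L')\to\map_*(\real L,\real{L'})$ is an equivalence.
\end{enumerate}
\end{theorem}

See \cite{Qui}, \cite{BG}, \cite[Part~IV]{FHT}, and \cite[\S4.8]{Hin97}. To recognize the last statement as the Sullivan--de~Rham equivalence of \cite{BG}, note that $\real L$ is the spatial realization of the Chevalley--Eilenberg algebra $C^*(L)$. Replacing $L$ by its cobar--bar resolution turns $\map(L,L')$ into the space of augmented algebra maps $C^*(L')\to C^*(L)$.

A non-negatively graded dg Lie algebra $\g$ is \emph{nilpotent} if $\g_0$ acts nilpotently on each $\g_k$. Equivalently, its lower central series $\g=\g^1\supseteq\g^2\supseteq\cdots$ terminates in each degree. The Baker--Campbell--Hausdorff formula then defines simplicial groups
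\[ \exp_\bullet(\g)=\exp\Cyc_0(\g\otimes\Omega_\bullet)\ \subseteq\ C(\g)=\exp(\g\otimes\Omega_\bullet)_0. \]
The group $C(\g)$ is contractible, and it acts on $\real\g$ by the gauge action
\[ e^x\cdot\tau=\tau+\sum_{j\ge0}\frac{(\operatorname{ad}x)^j}{(j+1)!}\bigl([x,\tau]-dx\bigr). \]

\begin{lemma}[Berglund \cite{Ber23}]\label{lem:gauge}
For $\g$ nilpotent, the gauge action is transitive in each degree, and the stabilizer of $0$ is $\exp_\bullet(\g)$. The space $\real\g$ is connected and nilpotent.
\end{lemma}

\begin{proof}
The operator $\sum_j(\operatorname{ad}x)^j/(j+1)!$ is invertible, so $e^x\cdot0=0$ if and only if $dx=0$. Suppose that an $n$-simplex $\tau$ lies in $\g^k\otimes\Omega_n$. Its image in $\g^k/\g^{k+1}\otimes\Omega_n$ is a cycle of degree $-1$, and this complex has no homology in negative degrees. So $\tau\equiv dx$ for some $x\in(\g^k\otimes\Omega_n)_0$, and then $e^x\cdot\tau\in\g^{k+1}\otimes\Omega_n$. Finitely many such steps move $\tau$ to $0$.

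By Lemma~\ref{lem:orbit} we have $\real\g\simeq\B\exp_\bullet(\g)$. This space is nilpotent, because $\pi_k\exp_\bullet(\g)$ is a subquotient of the nilpotent group $\exp_k(\g)$ and $\pi_0$ acts by conjugation.
\end{proof}

\subsection{Algebraic groups}

Algebraic groups are linear, and their representations are algebraic and finite dimensional. The unipotent radical $U$ of $G$ acts trivially on every simple representation. We call $G$ \emph{reductive} if $U$ is trivial, and we call $G/U$ the \emph{maximal reductive quotient}. A \emph{lattice} in a vector space is a finitely generated subgroup that spans it.

\begin{theorem}[Mostow \cite{Mos}]\label{thm:levi}
The map of algebraic groups $G\to G/U$ has a section.
\end{theorem}

\begin{theorem}[Borel--Harish-Chandra]\label{thm:BHC}
Let $R\subseteq\GL(W)$ be an algebraic group and let $R(\ZZ)\subseteq R(\QQ)$ be the stabilizer of a lattice in $W$. Then $R(\ZZ)$ is finitely generated, and it preserves a lattice in every representation of $R$.
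\end{theorem}

See \cite[\S6]{BHC} and \cite[\S7]{Bor}. A subgroup of $R(\QQ)$ is \emph{arithmetic} if it is commensurable with $R(\ZZ)$.

\section{Algebraicity of rational self-equivalences}

We now carry out the first two steps of the proof. The following data are fixed for the rest of the paper.

\subsection{Minimal relative models}

\begin{notation}\label{not}
Let $B\subseteq A\subseteq X\xrightarrow{\xi}K$ be as in Theorem~\ref{thm:B}. Choose maps of positively graded dg Lie algebras
\[ L_B\longrightarrow L_A\longrightarrow L=L_X\xrightarrow{\ \rho\ }\Pi \]
and an equivalence between their realization and the rationalization of $B\to A\to X\to K$. Here $L_B$, $L_A$, $L$ are quasi-free and finitely generated, the maps between them are quasi-free, and $\Pi=\pi_{*+1}(K)\otimes\QQ$ has zero bracket and differential. Set
\[ V=L^\ab/L_A^\ab,\qquad Q=L^\ab/L_B^\ab,\qquad P=\pi_{*+2}(K)\otimes\QQ, \]
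and regard $\rho$ as a map $L\to P$ of degree $-1$. We require $L_A\to L$ to be \emph{minimal}, meaning that $V$ has zero differential. This can always be arranged \cite[Theorem~3.7]{ES}. Then $V\cong H_{*+1}(X,A;\QQ)$.
\end{notation}

Let $\Der(L\rel L_A)$ be the dg Lie algebra of derivations of $L$ that vanish on $L_A$. We say that a homomorphism, respectively a derivation, \emph{acts trivially on the quotients} of a filtration if it preserves the filtration and induces the identity, respectively zero, on the associated graded.

\begin{lemma}\label{lem:rigid}
Let $\phi$ be an $n$-simplex of $\map_{L_A}(L,L)$ or a $0$-cycle of $\Der(L\rel L_A)\otimes\Omega_n$, regarded as an $\Omega_n$-linear endomorphism of $L\otimes\Omega_n$.
\begin{enumerate}
\item The endomorphism that $\phi$ induces on $V\otimes\Omega_n/\Omega_n^{>0}$ is $\lambda(\phi)\otimes1$ for an endomorphism $\lambda(\phi)$ of $V$, which we call the \emph{linear part} of $\phi$.
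\item If $\phi$ is a homomorphism and $\lambda(\phi)$ is invertible, then $\phi$ is invertible.
\item For each flag of graded subspaces of $V$ there is a filtration of $L\otimes\Omega_n$, finite in each degree and independent of $\phi$, with the following property. If $\lambda(\phi)$ acts trivially on the quotients of the flag, then $\phi$ acts trivially on the quotients of the filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality, the differential of $V\otimes\Omega_n$ is the de~Rham differential. So the chain map induced by $\phi$ sends each $v\otimes1$ to a closed form. Closed $0$-forms are constant, which proves (1).

Filter $L\otimes\Omega_n$ by form degree and then by bracket length. This filtration is finite in each degree and preserved by $\phi$. Its quotients are $\mathbb L^j(L^\ab)\otimes\Omega_n^k$, where $\mathbb L^j$ is the $j$-th Lie power. On them $\phi$ acts through the $\Omega_n^0$-linear endomorphism that it induces on $L^\ab\otimes\Omega_n^0$. That endomorphism acts trivially on $L_A^\ab\otimes\Omega_n^0$ and by $\lambda(\phi)\otimes1$ on the quotient. This proves (2). For (3), filter $L^\ab$ by the preimages of the flag together with $0$, and refine the filtration above by the induced filtrations of the Lie powers.
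\end{proof}

By (1), $\lambda$ is a map from the simplicial monoid $\map_{L_A}(L,L)$ to a discrete monoid. It therefore sends homotopy invertible components to invertible elements. By (2),
\[ \cA=\aut_{L_A}(L) \]
is a simplicial \emph{group}.

\subsection{Automorphisms of a central extension}

Let $\hat L=L\oplus P$, with $P$ central and with differential $d(x,p)=(dx,\rho x)$. One should think of $\hat L$ as a model for the principal bundle classified by $\xi$.

\begin{definition}
A linear endomorphism of $\hat L$ is \emph{admissible} if it vanishes on $L_B\oplus P$ and maps $L_A$ into $P$. We use the same word for $\Omega_n$-linear endomorphisms of $\hat L\otimes\Omega_n$. Let $\mathfrak d$ be the dg Lie algebra of admissible derivations of $\hat L$. Let $\cG$ be the simplicial group whose $n$-simplices are the $\Omega_n$-linear dg Lie algebra automorphisms $f$ of $\hat L\otimes\Omega_n$ with $f-1$ admissible.
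\end{definition}

An admissible derivation has the form $(x,p)\mapsto(\theta x,hx)$ with $\theta\in\Der(L\rel L_A)$ and $h\in\Hom(Q,P)$. Computing commutators gives
\begin{align*}
[(\theta,h),(\theta',h')]&=\bigl([\theta,\theta'],\ h\theta'-(-1)^{|h||h'|}h'\theta\bigr),\\
d(\theta,h)&=\bigl([d,\theta],\ \rho\theta-(-1)^{|h|}hd\bigr).
\end{align*}
Thus $\mathfrak d$ is the twisted semidirect product $\Hom(Q,P)\rtimes_\rho\Der(L\rel L_A)$. Since $L$ is finitely generated and free, $\mathfrak d$ has finite type and $\mathfrak d\otimes\Omega_n$ consists of the admissible derivations of $\hat L\otimes\Omega_n$.

If $L$ is generated in degrees at most $m$, the conditions defining $\cG_0$ are polynomial equations in $\GL(\hat L_{\le m})$. They define an algebraic group $G$ with $G(\QQ)=\cG_0$. It acts algebraically on $\hat L$, $L$, $V$, and $\mathfrak d$ in each degree.

\begin{definition}
Fix a composition series of the graded $G$-representation $V$, with associated graded $\Vss$. Let $R$ be the image of $G$ in $\GL(\Vss)$. Let $\g\subseteq\mathfrak d$ be spanned by the elements of positive degree and the $0$-cycles that act trivially on the quotients of the composition series.
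\end{definition}

Boundaries act as zero on $V$ by minimality, so $\g$ is a $G$-stable dg Lie subalgebra. It is the one displayed in Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:split}
The group $R$ is the maximal reductive quotient of $G$, and $\g$ is nilpotent. Each section $s$ of $G\to R$ determines an isomorphism of simplicial groups
\[ \cG\cong\exp_\bullet(\g)\rtimes R(\QQ), \]
where $R$ acts on $\g$ by conjugation through $s$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:rigid}(3) to the composition series. Pull the resulting filtration back to $\hat L\otimes\Omega_n$ and append $0$. Admissible maps vanish on $P$. So an element of $\cG_n$ or of $\Cyc_0(\mathfrak d\otimes\Omega_n)$ acts trivially on the quotients of this filtration whenever its linear part is trivial on $\Vss$.

For $n=0$ this shows that $\g_0$ acts nilpotently on each $\hat L_k$, and hence on each $\g_k$. The same argument works over any extension field, so the kernel of $G\to R$ is unipotent. The group $R$ is reductive because it has a faithful semisimple representation.

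The linear part of $f\in\cG_n$ equals that of each of its vertices, which lie in $G(\QQ)$. So the action on $\Vss$ defines a homomorphism from $\cG$ to the discrete group $R(\QQ)$, and $s$ splits it. Its kernel consists of the automorphisms whose linear part is trivial on $\Vss$. Similarly, $\Cyc_0(\g\otimes\Omega_n)$ consists of the elements of $\Cyc_0(\mathfrak d\otimes\Omega_n)$ whose linear part is trivial on $\Vss$, because the $0$-form component of a cycle lies in $\Cyc_0(\mathfrak d)\otimes\Omega_n^0$.

By the first paragraph, the series $\log$ and $\exp$ are finite in each degree on these two sets. They exchange automorphisms and derivations. They preserve $\Omega_n$-linearity, commutation with $d$, admissibility, and triviality on $\Vss$. Hence they identify the kernel with $\exp_\bullet(\g)$.
\end{proof}

\subsection{The rational classifying space}

Fix a section $s$, which exists by Theorem~\ref{thm:levi}.

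\begin{proposition}\label{prop:rational}
There are equivalences
\[ \B\aut_{A_\QQ}^{B_\QQ}(\xi_\QQ)\simeq\B\cG\simeq\real\g_{hR(\QQ)}, \]
the first over $\B\aut_{A_\QQ}(X_\QQ)\simeq\B\cA$ and the second over $\B R(\QQ)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:quillen}, the left-hand space is the component of $\rho$ in $\map_{L_B}(L,\Pi)_{h\cA}$. Put $W=\Hom(Q,P)$. Write $\partial$ for the differential of $W\otimes\Omega_\bullet$, and $C$ for the contractible simplicial vector space $(W\otimes\Omega_\bullet)_0$. Since $\Pi$ is abelian,
\[ \map_{L_B}(L,\Pi)=\rho+\Cyc_{-1}(W\otimes\Omega_\bullet). \]
The subspace $\partial C\subseteq\Cyc_{-1}(W\otimes\Omega_\bullet)$ is connected, and the quotient $H_{-1}(W)$ is discrete. So the components of the mapping space are the cosets of $\partial C$.

Let $C\rtimes\cA$ be the group of maps $(x,p)\mapsto(fx,p+hx)$ with $f\in\cA$ and $h\in C$. It acts on the mapping space by
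\[ \sigma\cdot(f,h)=\sigma f+\partial h. \]
The orbit $O$ of $\rho$ is the union of the components in the $\pi_0\cA$-orbit of $[\rho]$, so $O_{h\cA}$ is the component we want. The equation $\rho f+\partial h=\rho$ says exactly that $(f,h)$ commutes with the differential of $\hat L\otimes\Omega_\bullet$. Thus the stabilizer of $\rho$ is $\cG$, and Lemma~\ref{lem:orbit} gives the first equivalence.

By Lemma~\ref{lem:gauge}, the group $C(\g)\rtimes R(\QQ)$ acts transitively on $\real\g$, and the stabilizer of $0$ is $\exp_\bullet(\g)\rtimes R(\QQ)\cong\cG$. Lemma~\ref{lem:orbit} gives the second equivalence.
\end{proof}

\section{Equivariant models}

In this section we compare integral and rational self-equivalences and deduce the two theorems.

\subsection{Lifting rational self-equivalences}

Let $q\colon Y\to Y'$ be a map of pointed connected spaces. We call $q$ \emph{tame} if $\pi_1(q)$ has finite kernel and $\pi_k(q)\otimes\QQ$ is an isomorphism for $k\ge2$. A subgroup $\Delta\subseteq\pi_1Y'$ \emph{virtually lifts} if $\Delta\cap q(\pi_1Y)$ has finite index in $\Delta$.

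\begin{lemma}\label{lem:step}
Let $q$ be a map from a fiber sequence $F\to Y\to T$ to a fiber sequence $F'\to Y'\to T'$, with total spaces and bases connected. Assume that $\pi_0F\to\pi_0F'$ has finite fibers. For $k\ge1$, assume that $\pi_kF$ is finitely generated abelian and that $q$ identifies $\pi_kF'$ with $\pi_kF\otimes\QQ$.
\begin{enumerate}
\item If $T\to T'$ is tame, then so is $Y\to Y'$.
\item A finitely generated subgroup $\Delta\subseteq\pi_1Y'$ virtually lifts if its image in $\pi_1T'$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an exact sequence $1\to N\to\pi_1Y\to I\to1$. Here $N$ is the cokernel of $\pi_2T\to\pi_1F$, and $I\subseteq\pi_1T$ is the stabilizer of the base point of $\pi_0F$. Define $N'$ and $I'$ in the same way.

(1) In degrees $k\ge2$, apply the five lemma. The map $N\to N'$ is an isomorphism after tensoring with $\QQ$, and $N$ is finitely generated, so its kernel is finite. The kernel of $I\to I'$ is finite by assumption.

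(2) The group $q^{-1}(I')$ permutes the finite fiber of $\pi_0F\to\pi_0F'$ over the base point, so it contains $I$ with finite index. After passing to a subgroup of finite index, we may therefore assume that $\Delta$ maps into $q(I)$. This means that $\Delta\subseteq N'E$, where $E=q(\pi_1Y)$.

The subgroups $N_m=\{x\in N'\mid x^m\in q(N)\}$ are normalized by $E$. The group $N'/q(N)$ is a quotient of $(\QQ/\ZZ)^r$, where $r$ is the rank of $\pi_1F$. Hence $N'$ is the directed union of the $N_m$, and $[N_mE:E]\le[N_m:q(N)]\le m^r$. Being finitely generated, $\Delta$ lies in some $N_mE$.
\end{proof}

\begin{proposition}\label{prop:lift}
The map $q\colon\B\aut_A^B(\xi)\to\B\aut_{A_\QQ}^{B_\QQ}(\xi_\QQ)$ induced by rationalization has the following properties.
\begin{enumerate}
\item The kernel of $\pi_1(q)$ is locally finite, and $\pi_k(q)\otimes\QQ$ is an isomorphism for $k\ge2$.
\item A finitely generated subgroup $\Delta$ of the fundamental group of the target virtually lifts if it preserves a lattice in each $\pi_k(X)\otimes\QQ$.
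\end{enumerate}
\end{proposition}

\begin{proof}
We prove this for every simply connected $K$. Subscripts denote Postnikov truncations.

\emph{The case $K=*$.} Let $n\ge2$ and $\pi=\pi_nX$, and consider
\[ \B\aut_A(X_n)\longrightarrow\B\aut_A(X_{n-1})\times\B\Aut(\pi). \]
By Postnikov theory, the space of $n$-types over $X_{n-1}$ with truncation $X_{n-1}$ and with $\pi_n$ identified with $\pi$ is the space $\map(X_{n-1},K(\pi,n+1))$ of $k$-invariants. A lift of $A\to X_{n-1}$ is a null-homotopy of the $k$-invariant over $A$. So the fiber of the displayed map is a union of components of the space of maps $(X_{n-1},A)\to(K(\pi,n+1),*)$.

For $k\ge0$, the $k$-th homotopy group of this mapping space is the finitely generated abelian group $H^{n+1-k}(X_{n-1},A;\pi)$. Rationalization tensors it with $\QQ$. Hence Lemma~\ref{lem:step} applies.

The map $\Aut(\pi)\to\GL(\pi\otimes\QQ)$ has finite kernel, and its image is the stabilizer of a lattice. Stabilizers of any two lattices are commensurable, so the image of $\Delta$ virtually lifts along this map. We induct on $n$, starting from $X_1=*$. This shows that $\B\aut_A(X_n)\to\B\aut_{A_\QQ}((X_n)_\QQ)$ is tame and that the image of $\Delta$ virtually lifts along it.

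Finally, the map $\map_A(X,X)\to\map_A(X,X_n)\simeq\map_A(X_n,X_n)$ is $(n-\dim X)$-connected. The same holds after rationalization, since maps from $X_\QQ$ to a rational space are the same as maps from $X$. Taking $n$ large shows that $q$ is tame and satisfies (2).

\emph{The case that $K$ is a finite complex.} Let $\xi_n\colon X\to K_n$ be induced by $\xi$, so that $\B\aut_A^B(\xi_1)=\B\aut_A(X)$. The fiber of $\B\aut_A^B(\xi_n)\to\B\aut_A^B(\xi_{n-1})$ is a union of components of the space of lifts of $\xi_{n-1}$ relative to $B$. The fibration $K_n\to K_{n-1}$ is principal, so this space of lifts has homotopy groups $H^{n-k}(X,B;\pi_nK)$ for $k\ge0$. Thus Lemma~\ref{lem:step} applies again, and we induct on $n$. The map $\map_B(X,K)\to\map_B(X,K_n)$ and its rational version are $(n-\dim X)$-connected. So $q$ is tame and satisfies (2).

\emph{The general case.} Take $K$ to be a CW-complex with trivial $1$-skeleton. It is the directed union of the finite subcomplexes containing $\xi(X)$, and these are simply connected. Since $X$ is finite, $\pi_*(q)$ is the colimit of the corresponding maps for these subcomplexes. This gives (1). It also gives (2), because $\Delta$ is the image of a finitely generated group at some stage.
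\end{proof}

\subsection{The model for self-equivalences of bundles}

The following statement contains Theorem~\ref{thm:B}, since connected finite coverings are isogenies.

\begin{theorem}\label{thm:main}
In the situation of Notation~\ref{not}, let $Y\to\B\aut_A^B(\xi)$ be an isogeny and let $\Gamma$ be the image of $\pi_1Y$ in $R(\QQ)$. Then $\Gamma$ is arithmetic. For each section $s$ of $G\to R$ there is a rational equivalence over $\B\Gamma$
\[ \Theta\colon Y\longrightarrow\real\g_{h\Gamma}. \]
The induced equivariant map of $\Gamma$-coverings $\Theta_\un\colon Y_\un\to\real\g$ is a rational equivalence as well. Moreover, $\Theta$ induces an isomorphism on homology and cohomology with coefficients in any $\QQ[\Gamma]$-module.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rational} gives a map $q\colon Y\to\B\cG\simeq\real\g_{hR(\QQ)}$. It has both properties of Proposition~\ref{prop:lift}, since these persist under precomposition with an isogeny. The group $\pi_1\B\cG=\pi_0\cG$ is a quotient of $G(\QQ)$. It acts on $\pi_{k+1}(X)\otimes\QQ=H_k(L)$ and on $H_{*+1}(X,A;\QQ)=V$ through representations of $G$.

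The integral homology of $(X,A)$ determines a lattice in $V$, and hence one in $\Vss$. Let $R(\ZZ)$ be the stabilizer of the latter. Then $\Gamma\subseteq R(\ZZ)$.

\emph{Claim: every finitely generated subgroup $\Delta\subseteq\pi_0\cG$ that maps into $R(\ZZ)$ virtually lifts.} The composition factors of the $G$-representation $H_k(L)$ are representations of $R$, so $\Delta$ preserves lattices in them by Theorem~\ref{thm:BHC}. In a suitable basis, $\Delta$ therefore acts on $H_k(L)$ by block upper triangular matrices with integral diagonal blocks. Let $m$ be a common denominator for finitely many generators and their inverses. Multiplying the basis vectors of the $i$-th block by $m^i$ makes all these matrices integral. So $\Delta$ preserves a lattice in $H_k(L)$, and the claim follows from Proposition~\ref{prop:lift}(2).

The group $R(\ZZ)$ is finitely generated, so the claim applies to the image of $s(R(\ZZ))$. Hence $\Gamma$ has finite index in $R(\ZZ)$ and is arithmetic.

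By the definition of $\Gamma$, the map $q$ lifts to the covering $\real\g_{h\Gamma}$ of $\real\g_{hR(\QQ)}$. Let $\Theta$ be this lift. The claim, applied to cyclic groups, shows that each element of $\pi_1(\real\g_{h\Gamma})$ has a positive power in the image of $\pi_1Y$. Together with Proposition~\ref{prop:lift}(1), this shows that $\Theta$ induces $\QQ$-isomorphisms on all homotopy groups, with locally finite kernel on $\pi_1$. The same holds for $\Theta_\un$, by restriction to the kernels of the maps to $\Gamma$.

The space $\real\g$ is nilpotent by Lemma~\ref{lem:gauge}, so $\Theta_\un$ is a rational equivalence by Lemma~\ref{lem:homology}. The remaining assertions follow by comparing the Serre spectral sequences over $\B\Gamma$.
\end{proof}

\subsection{Comparison with the formulation of Berglund--Stoll}

This subsection only matches our $R$ and $\g$ with those of \cite{BS}. Let $G_\rho\subseteq S$ be the algebraic groups of automorphisms $f$ of $L$ relative to $L_A$ that satisfy $\rho f=\rho$, respectively $\rho f\simeq\rho$. The second condition means that $\rho f-\rho=hd$ for some $h\colon L^\ab\to P$. There are evident maps $G_\rho\to G\to S$.

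The reductive group of \cite{BS} is the maximal reductive quotient of $S$ in their introduction, and that of $G_\rho$ in their Definition~4.2.20. Their sections take values in $G_\rho$. Their dg Lie algebra is
\[ \g'=\bigl(\tau_{\ge0}\Hom(Q,P)\bigr)\rtimes_\rho\Der_\un^\rho(L\rel L_A). \]
Its second factor consists of all derivations of positive degree and the Lie algebra of the unipotent radical of $G_\rho$.

\begin{lemma}\label{lem:compare}
The groups $G_\rho$, $G$, and $S$ have the same maximal reductive quotient, and $\g'\subseteq\g$. Equality holds if, for each $n$, one of the groups $\pi_n(K)\otimes\QQ$ and $H_n(X;\QQ)$ vanishes or the map $H^n(X,A;\QQ)\to H^n(X,B;\QQ)$ is injective.
\end{lemma}

\begin{proof}
Put $c(f)=\rho f-\rho$ for $f\in S$. By minimality, the differential of $L^\ab$ takes values in $L_A^\ab$, which every $g\in S$ fixes. So if $c(f)=hd$, then
\[ c(fg)=hdg+c(g)=hgd+c(g)=c(f)+c(g). \]
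Thus $c$ is a homomorphism to a vector group, with kernel $G_\rho$. It vanishes on a Levi subgroup of $S$. Hence $G_\rho$ and $G$ map onto the maximal reductive quotient of $S$. Both kernels are unipotent, since the kernel of $G\to S$ is a vector group.

It follows that $\g'$ is the subalgebra of $\g$ in which the condition $\rho\theta=hd$ on elements of degree $0$ is strengthened to $\rho\theta=0=hd$. For $(\theta,h)\in\g_0$, the restriction of $\rho\theta$ to $V_{n-1}$ is a class in $H^n(X,A;\pi_n(K)\otimes\QQ)$. It factors through $H_{n-1}(L^\ab)\cong\widetilde H_n(X;\QQ)$, because $\theta$ induces a chain map $V\to L^\ab$. Its image in the cohomology of $(X,B)$ vanishes, because $\rho\theta=hd$. Each of the stated conditions therefore forces it to be zero.
\end{proof}

So our $R$ and $\Gamma$ are those of \cite{BS}, and their sections are among ours. In general, however, $\g$ cannot be replaced by $\g'$.

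\begin{example}\label{ex}
Let $X=D^4\vee S^4$, $A=\partial D^4$, and $B=*$. Let $\xi\colon X\to\B\mathrm{SU}(2)$ be constant on the disk and a generator on the sphere. Then $L_A=\mathbb L(a)$ and $L=\mathbb L(a,x,y)$, with $|a|=2$, $|x|=|y|=3$, $dx=a$, $dy=0$, $\rho(x)=0$, and $\rho(y)=1$.

The group $G$ is the additive group of the pairs $(f,h)$ with $f(x)=x+ty$, $f(y)=y$, and $h(a)=t$. Hence $G_\rho$ and $R$ are trivial, $\g_0\cong\QQ$, and $\g'_0=0$. In particular $\real{\g'}_{h\Gamma}$ is simply connected.

Now consider the self-equivalence of $X$ relative to $A$ that wraps the disk once around the sphere. It has infinite order on $H_4(X,A)$. It is homotopic to the identity relative to $B$, so it lifts to an element of infinite order in $\pi_1\B\aut_A^B(\xi)$. Thus $\B\aut_A^B(\xi)$ is not rationally equivalent to $\real{\g'}_{h\Gamma}$. The discrepancy originates in \cite[Proposition~3.2.9]{BS}: an automorphism that preserves $\rho$ up to homotopy need not be homotopic, relative to $L_A$, to one that preserves $\rho$ strictly.
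\end{example}

\subsection{The model for block diffeomorphisms}

Let $M$ be as in Theorem~\ref{thm:A}. Choose a disk $D^{d-1}\subseteq\partial M$, and let $\partial_0M$ be the complement of its interior, which is simply connected. Let $\tau_M\colon M\to\BSO$ classify the stable tangent bundle. The passage from manifolds to bundles follows \cite[\S2.6]{BS}, and we claim no novelty for it.

The stable derivative of \cite[\S1.9 and Appendix~A]{Kra} gives a map
\[ \delta\colon\B\Diff_{\partial_0M}(M)\longrightarrow\B\aut_{\partial M}^{\partial_0M}(\tau_M) \]
over $\B\aut_{\partial M}(M)$. Here we identify the self-equivalences of $(M,D^{d-1})$ that fix $\partial_0M$ with $\aut_{\partial M}(M)$, using that the disk is contractible. Let $\mathcal S\to F$ be the induced map of fibers. Subtracting $\tau_M$ identifies $F$ with a union of components of $\map_*(M/\partial_0M,\BSO)$. The triad $(M;\partial_0M,D^{d-1})$ satisfies the $\pi$-$\pi$ condition, and we need the following result from surgery theory.

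\begin{proposition}[Wall, Berglund--Madsen, Krannich]\label{prop:surgery}
The normal invariant
\[ \pi_k\mathcal S\longrightarrow\pi_k\map_*(M/\partial_0M,\mathrm{G/O}) \]
is an isomorphism for $k\ge1$ and injective for $k=0$. Its composite with the map induced by $\mathrm{G/O}\to\BSO$ agrees, up to sign, with $\pi_k\mathcal S\to\pi_kF$.
\end{proposition}

The first statement is the $\pi$-$\pi$ theorem \cite[Theorem~3.3]{Wal}, since $\mathcal S$ is a union of components of the block structure space of the triad. For the second, see \cite[\S2.1 and the proof of Theorem~2.2]{Kra}, which follows \cite[\S4]{BM}. For $k=0$ it is the formula $(f^{-1})^*\nu_M-\nu_M$ for the bundle underlying the normal invariant of a self-equivalence $f$.

\begin{theorem}\label{thm:block}
The conclusions of Theorem~\ref{thm:main} hold for $Y=\B\Diff_\partial(M)$, with $B=\partial_0M$, $A=\partial M$, $X=M$, and $\xi=\tau_M$. In this case $\Gamma$ is the image of $\pi_0\Diff_\partial(M)$ in $R(\QQ)$, and
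\[ \g=\bigl(\tau_{\ge0}\Hom(L_M^\ab/L_{\partial_0M}^\ab,\ \pi_{*+1}(\mathrm{SO})\otimes\QQ)\bigr)\rtimes_\rho\Der_\un^\rho(L_M\rel L_{\partial M}). \]
\end{theorem}

\begin{proof}
The fiber of $\mathrm{G/O}\to\BSO$ has finite homotopy groups. By Proposition~\ref{prop:surgery}, the map $\pi_k\mathcal S\to\pi_kF$ therefore has finite kernel and cokernel for $k\ge1$, and finite fibers for $k=0$. The long exact sequences over $\B\aut_{\partial M}(M)$ now show that $\delta$ is an isogeny.

The fiber of $\B\Diff_\partial(M)\to\B\Diff_{\partial_0M}(M)$ is a union of components of $\Diff_\partial(D^{d-1})$. For $k\ge0$, the $k$-th homotopy group of the latter is the group of homotopy $(d+k)$-spheres, which is finite \cite{KM}. So this map is an isogeny as well, and Theorem~\ref{thm:main} applies to its composite with $\delta$.

Finally, $H_d(M;\QQ)=0$. For $n\ne d$ we have $H^{n-1}(\partial M,\partial_0M;\QQ)=0$, so the map $H^n(M,\partial M;\QQ)\to H^n(M,\partial_0M;\QQ)$ is injective. Hence $\g=\g'$ by Lemma~\ref{lem:compare}.
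\end{proof}

\end{document}
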